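# A strong perfect graph theorem for non-commutative graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stahlke extended the weighted Lovász function to non-commutative graphs, proposed two definitions of perfection for them, and asked whether either has a characterization by forbidden subgraphs. We answer this for both definitions.

For fp-perfection the answer is yes. The fp-perfect graphs are exactly those obtained from a classical graph with no odd hole or odd antihole by replacing each vertex with one of five operator systems. They can be recognized in polynomial time, and a single channel use attains their entanglement-assisted zero-error capacity. The theorem persists, with two more families of vertices, for a tighter sandwich theorem under which the empty graph $\mathbb CI$ is perfect.

For fg-perfection the answer is no, unless $\mathsf{NP}=\exists\mathbb R$. We characterize fg-perfection for a family of two-vertex graphs by a polygon inequality on singular values, and deduce that recognizing it is hard for the universal theory of the reals.

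## I. Introduction

A graph is perfect if chromatic number equals clique number in each of its induced subgraphs. There are two geometric descriptions of these graphs. Their vertex packing polytope is the anti-blocker of their clique polytope [5, 6, 7], and their theta body is a polytope [8]. There is also a combinatorial description, the strong perfect graph theorem of Chudnovsky, Robertson, Seymour, and Thomas [9]: a graph is perfect if and only if it has no induced odd cycle of length at least five (odd hole) and no induced complement of one (odd antihole). This condition can be tested in polynomial time [10].

For a quantum channel, the role of the confusability graph is played by an operator subspace, called a non-commutative graph [2]. Boreland, Todorov, and Winter [3, 4] developed convex corners and anti-blockers in this setting. Stahlke [1] constructed a theta body and used it to carry over both geometric descriptions. The two resulting notions, fp-perfection and fg-perfection, agree on classical graphs but not in general. He named as the most pressing question about them whether either satisfies a strong perfect graph theorem, or has any other characterization. He also asked whether his sandwich theorem can be tightened so that $\mathbb CI$ becomes perfect. To our knowledge, only classical graphs and the few examples in [1] have been analyzed.

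The present work answers these questions. We classify the fp-perfect graphs completely, using the classical theorem [9] as a black box. We tighten the sandwich theorem and classify the graphs that are perfect for the tighter version. We then show that the minimal obstructions to fg-perfection encode all linear maps between matrix algebras that preserve Hermiticity but fail to be positive.

Graphs with a single vertex lead to cones of matrices generated by their rank-one elements. Such cones have been studied, mainly over the reals, by Hildebrand [11] and by Blekherman, Sinn, and Velasco [12]. We need only the case of two complementary cones, which we treat by a dimension count and Rosenlicht's theorem on units [15]. The cutoff at dimension three is the known cutoff for extreme complex correlation matrices [13]. It also appears in the work of Arias, Figiel, Johnson, and Schechtman on the closely related 2-summing property [14]. Our substitution lemma adapts a classical argument [5, 7].

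Section II fixes notation and Section III states the main theorem. It is proved in Sections IV and V. Section VI gives the tighter sandwich theorem. Section VII treats fg-perfection, with one reduction deferred to the appendix.

## II. Notation and basic definitions

Hilbert spaces are complex and finite dimensional. We write $\mathcal L(\mathcal H)$ for the operators on $\mathcal H$, and $\|\cdot\|$, $\|\cdot\|_1$ for the operator and trace norms. Orthogonality of operators refers to the Hilbert–Schmidt inner product. A *state* is a positive semidefinite operator of trace one.

A *non-commutative graph* is a subspace $S\subseteq\mathcal L(\mathcal H)$ with $S=S^\dagger$ and $I\in S$. Given a unital $*$-algebra $S_0\subseteq S$ with $S_0SS_0=S$, we call $S$ an *$S_0$-graph*. Its complement is $S^c=S^\perp+S_0$, and $S^{cc}=S$. We decompose
$$\mathcal H=\bigoplus_{i=1}^r\mathcal A_i\otimes\mathcal Y_i,\qquad S_0=\bigoplus_{i=1}^r\mathcal L(\mathcal A_i)\otimes I_{\mathcal Y_i},\qquad n_i=\dim\mathcal Y_i,$$
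and let $\Pi_i$ be the projector onto $\mathcal A_i\otimes\mathcal Y_i$.

For a set $\mathcal C$ of positive semidefinite operators, $\operatorname{her}\mathcal C$ consists of all $A$ with $0\le A\le B$ for some $B\in\mathcal C$. A *convex corner* is a non-empty closed convex set with $\mathcal C=\operatorname{her}\mathcal C$. It is *finitely generated* if it is $\operatorname{her}\operatorname{conv}$ of a finite set. The *anti-blocker* is
$$\mathcal C^\sharp=\{B\ge0:\operatorname{Tr}(AB)\le1\text{ for all }A\in\mathcal C\},$$
and convex corners satisfy $\mathcal C^{\sharp\sharp}=\mathcal C$ [4]. Following [1], put
$$\Psi(W)=\bigoplus_i n_i^{-1}I_{\mathcal A_i}\otimes\operatorname{Tr}_{\mathcal A_i}(\Pi_iW\Pi_i),\qquad \mathcal C^\diamond=\{W\ge0:\Psi(W)\in\mathcal C\}^\sharp .$$

A projector $P$ is *$S$-full* if $P\mathcal L(\mathcal H)P\subseteq S$. The convex corner generated by these projectors is $\operatorname{fp}(S)$ [3].

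Let $\mathcal B$ be a copy of $\mathcal H$ and write $|K\rangle=\sum_j K|j\rangle\otimes|j\rangle$. One of the equivalent forms of the weighted theta function [1, Section III] is
$$\tilde\vartheta(S,W)=\min\{\lambda\ge0: Y\in S\otimes\mathcal L(\mathcal B),\ \operatorname{Tr}_{\mathcal H}Y\le\lambda W^T,\ Y\ge|W\rangle\langle W|\}.\tag{1}$$
It is positively homogeneous in $W$, and $\tilde\vartheta(S)=\tilde\vartheta(S,I)$ is the bound of [2]. The set $\operatorname{TH}^\sharp(S)=\{W\ge0:\tilde\vartheta(S,W)\le1\}$ is a convex corner, whose anti-blocker is the theta body $\operatorname{TH}(S)$. We use the following results from [1, Sections IV–VI].

**Theorem 1** (Stahlke). *Let $S$ be an $S_0$-graph on $\mathcal H$.*

1. $\operatorname{TH}(S)=\dim(\mathcal H)\cdot\operatorname{TH}^\sharp(S^\perp+\mathbb CI)$.
2. $\operatorname{fp}(S)\subseteq\operatorname{TH}^\sharp(S)=\operatorname{TH}^\sharp(S^c)^\diamond\subseteq\operatorname{fp}(S^c)^\diamond$.
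3. *If $\operatorname{TH}^\sharp(S)$ is finitely generated, then it equals $\operatorname{fp}(S)$.*

**Definition 2** ([1]). An $S_0$-graph $S$ is *fp-perfect* if $\operatorname{fp}(S)=\operatorname{fp}(S^c)^\diamond$. It is *fg-perfect* if $\operatorname{TH}^\sharp(S)$ is finitely generated.

For a classical graph $G$, let $\operatorname{vp}(G)$ be the convex hull of the indicator vectors of its independent sets, and let $\flat$ denote the anti-blocker among non-negative vectors. Then $G$ is perfect if and only if $\operatorname{vp}(G)=\operatorname{vp}(\overline G)^\flat$ [5, 6, 7].

## III. Vertices, edges, and the main theorem

Write $\mathcal L_{ij}=\mathcal L(\mathcal Y_j\to\mathcal Y_i)$. Multiplying by the matrix units of $S_0$ shows that an $S_0$-graph has the form
$$S=\bigoplus_{i,j}\mathcal L(\mathcal A_j\to\mathcal A_i)\otimes S_{ij},\qquad S_{ij}\subseteq\mathcal L_{ij},\quad S_{ji}=S_{ij}^\dagger,\quad I\in S_{ii}.$$
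We call the spaces $S_{ii}$ the *vertices* of $S$, and the spaces $S_{ij}$ with $i\ne j$ its *edges*. The complement has vertices $S_{ii}^c=S_{ii}^\perp+\mathbb CI$ and edges $S_{ij}^\perp$.

An *induced subgraph* is $PSP$, regarded as a $PS_0P$-graph, for a non-zero projector $P\in S_0$. Apart from the dimensions of the $\mathcal A_i$, which will play no role, this amounts to keeping a subset of the vertices and the edges between them. For classical graphs it is the usual notion.

**Definition 3.** Let $\mathcal D_n$ be the diagonal $n\times n$ matrices, and let $\mathcal E_n=\mathcal D_n^\perp+\mathbb CI$ be the matrices with constant diagonal. An *atom* is a space unitarily equivalent to one of
$$\mathcal D_1,\quad\mathcal D_2,\quad\mathcal E_2,\quad\mathcal D_3,\quad\mathcal E_3 .$$
For a classical graph $G$ on $\{1,\dots,r\}$, we write $S=G[S_1,\dots,S_r]$ if $S_{ii}=S_i$ and, for $i\ne j$, the edge $S_{ij}$ is $\mathcal L_{ij}$ when $i\sim_Gj$ and is $0$ otherwise.

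The atom $\mathcal E_2$ is the non-classical fp-perfect example found in [1].

**Theorem 4.** *For an $S_0$-graph $S$ the following are equivalent.*

1. *$S$ is fp-perfect.*
2. *$S=G[S_1,\dots,S_r]$, where $G$ is a perfect graph and each $S_i$ is an atom.*
3. *$S$ has no induced subgraph of the following kinds:*
   - *a single vertex that is not an atom;*
   - *two vertices whose edge is neither $0$ nor $\mathcal L_{ij}$;*
   - *$H[S_1,\dots,S_k]$ with $H$ an odd hole or odd antihole.*

We first restate perfection in terms of vertices and edges. Let $\mathcal P$ be the cone of tuples $x=(x_1,\dots,x_r)$ with $x_i\ge0$ acting on $\mathcal Y_i$, ordered componentwise. For $x,y\in\mathcal P$ and $F\subseteq\mathcal P$ put
$$\hat x=\bigoplus_iI_{\mathcal A_i}\otimes x_i,\qquad\langle x,y\rangle=\sum_in_i\operatorname{Tr}(x_iy_i),\qquad F^*=\{y\in\mathcal P:\langle x,y\rangle\le1\ \forall x\in F\}.$$
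A *clique* of $S$ is a tuple of projectors with $x_i\mathcal L_{ij}x_j\subseteq S_{ij}$ for all $i,j$, including $i=j$. Let $F(S)$ be the set of elements of $\mathcal P$ dominated by a convex combination of cliques. The cliques form a compact set, so $F(S)$ is compact.

**Lemma 5.** *The following hold.*

1. $\operatorname{fp}(S)=\operatorname{her}\{\hat x:x\in F(S)\}$.
2. *$S$ is fp-perfect if and only if $F(S)^*=F(S^c)$.*
3. *If $S$ is fp-perfect, so are $S^c$ and every induced subgraph of $S$.*
4. *A projector in $\operatorname{fp}(S)$ is $S$-full, and a tuple of projectors in $F(S)$ is a clique.*

*Proof.* (1) If $\mathcal K$ is the range of an $S$-full projector, then so is the span of $S_0\mathcal K$, because $S$ is a bimodule. That span has the form $\bigoplus_i\mathcal A_i\otimes\mathcal K_i$. So each $S$-full projector is dominated by $\hat x$ for some clique $x$. Conversely, each such $\hat x$ is $S$-full.

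(2) For $W\ge0$ define $y(W)\in\mathcal P$ by $\Psi(W)=\widehat{y(W)}$. Every element of $\mathcal P$ arises this way, and $\operatorname{Tr}(\hat xW)=\langle x,y(W)\rangle$. By (1),
$$\operatorname{fp}(S)^\sharp=\{W\ge0:y(W)\in F(S)^*\},$$
$$\{W\ge0:\Psi(W)\in\operatorname{fp}(S^c)\}=\{W\ge0:y(W)\in F(S^c)\}.$$
Both sets are convex corners. Taking anti-blockers shows that $S$ is fp-perfect exactly when they coincide.

(3) A point $x\in\mathcal P$ outside $F(S)$ can be strictly separated from the closed convex set $F(S)-\mathcal P$. The separating functional is $\langle\cdot,y\rangle$ with $y\in\mathcal P$. After rescaling, $y\in F(S)^*$ and $\langle x,y\rangle>1$. Hence $F(S)^{**}=F(S)$, and the condition in (2) is symmetric in $S$ and $S^c$.

Let $S'$ be induced on a set $U$ of vertices. Then $F(S')$ is the image of $F(S)$ under deleting the components outside $U$. It is also the set of elements of $F(S)$ that vanish outside $U$. So restricting $F(S)^*=F(S^c)$ to tuples supported on $U$ gives $F(S')^*=F(S'^c)$.

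(4) Suppose a projector $P$ satisfies $P\le\sum_kp_kP_k$, a convex combination of projectors with $p_k>0$. Each unit vector in the range of $P$ has expectation $1$ in every $P_k$, so $P\le P_k$. Apply this directly, or componentwise. ∎

## IV. Graphs with one vertex

In this section $S\subseteq\mathcal L(\mathbb C^n)$ and $S_0=\mathbb CI$. Thus $S^c=S^\perp+\mathbb CI$, the pairing is $n\operatorname{Tr}(xy)$, and cliques are $S$-full projectors. Splitting off the multiple of the identity in $B$ gives
$$\operatorname{Tr}(AB)=\frac{\operatorname{Tr}A\,\operatorname{Tr}B}{n}\qquad(A\in S,\ B\in S^c).\tag{2}$$

**Lemma 6.** *Let $P$ be $S$-full and $Q$ be $S^c$-full, both non-zero. Then both have rank one, and $\operatorname{Tr}(PQ)=1/n$.*

*Proof.* By (2), unit vectors $\phi$ and $\psi$ in the two ranges satisfy $|\langle\psi|\phi\rangle|^2=1/n$. If either range had dimension at least two, we could choose them orthogonal. ∎

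Call $S$ *rank-one generated* if every state in $S$ is a convex combination of rank-one projectors in $S$.

**Lemma 7.** *If $S$ is fp-perfect, then $S$ and $S^c$ are rank-one generated.*

*Proof.* The set $F(S)=F(S^c)^*$ is bounded, so $S^c$ has a non-zero clique. Likewise $S$ has one. By Lemma 6, all non-zero cliques of either graph have rank one.

If $\rho\in S$ is a state, (2) gives $\rho\in F(S^c)^*=F(S)$. So $\rho$ is dominated by a convex combination of cliques. That combination has trace at most one, and therefore equals $\rho$. The same argument applies to $S^c$. ∎

We thus have two large families of mutually unbiased vectors. The next lemma says that a connected piece of one family is nearly invisible to a connected piece of the other. It uses Rosenlicht's theorem [15] (see also [16]): if $R$ and $R'$ are finitely generated $\mathbb C$-algebras that are integral domains, then every unit of $R\otimes_{\mathbb C}R'$ has the form $a\otimes b$.

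**Lemma 8.** *Let $X,Y$ be connected real-analytic submanifolds of $\mathbb C^n$, with complex spans $U,V$. Suppose $|\langle\psi|\phi\rangle|^2=1/n$ for all $\phi\in X$ and $\psi\in Y$. Then $U\cap V^\perp$ has codimension one in $U$. In particular, $\dim U+\dim V\le n+1$.*

*Proof.* Let $R$ be the algebra of functions on $X$ generated by the coordinates and their complex conjugates. Define $R'$ likewise on $Y$. Both are integral domains, by the identity theorem for analytic functions, and $R\otimes R'$ embeds in the functions on $X\times Y$.

The function $\langle\psi|\phi\rangle$ lies in $R\otimes R'$ and has inverse $n\langle\phi|\psi\rangle$. It therefore factors as $a(\phi)b(\psi)$. So the functionals $\langle\psi|$ with $\psi\in Y$, restricted to $U$, are non-zero and proportional to each other. Their common kernel is $U\cap V^\perp$, which has dimension at most $n-\dim V$. ∎

We use two standard facts about semialgebraic sets [17, Chapter 2]. Such a set is a finite disjoint union of connected semialgebraic real-analytic submanifolds. A semialgebraic map does not increase dimension, and an injective one preserves it.

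**Theorem 9.** *If $S$ and $S^c$ are both rank-one generated, then $S$ is an atom.*

*Proof.* Assume $n\ge2$. Let $\mathcal X$ be the set of unit vectors $\phi$ with $|\phi\rangle\langle\phi|\in S$, normalized so that the first non-zero coordinate is positive. Define $\mathcal X'$ likewise for $S^c$. Each set spans $\mathbb C^n$, since $I$ is a combination of the corresponding projectors.

Partition both sets into finitely many connected semialgebraic analytic manifolds, which we call *pieces*. Let $u-1$ and $v-1$ be the largest real dimensions of pieces of $\mathcal X$ and $\mathcal X'$, respectively. Pieces attaining these dimensions are *top pieces*. Put $d=\dim S$ and $e=\dim S^c$, so that $d+e=n^2+1$.

*Step 1: pieces lie on tori.* Let $X$ be a piece of $\mathcal X$ whose span $U$ has dimension $k$. Choose $\psi_1,\dots,\psi_k\in\mathcal X'$ such that the $\langle\psi_j|$ form a coordinate system on $U$. By Lemma 6, the ratios $\langle\psi_j|\phi\rangle/\langle\psi_1|\phi\rangle$ map $X$ injectively into a torus of dimension $k-1$. Hence
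$$\dim X+1\le\dim U.\tag{3}$$
By (2), every $A\in S$ has the same value of $\langle\psi_j|A|\psi_j\rangle$ for all $j$. For operators supported on $U$ these are $k-1$ independent conditions, so
$$\dim\big(S\cap\mathcal L(U)\big)\le k^2-k+1.\tag{4}$$
The same bounds hold with $S$ and $S^c$ exchanged.

*Step 2: counting the boundary.* A positive semidefinite $\rho\in S$ of rank $k$ is a non-negative combination of $k$ rank-one projectors in $S$. Indeed, take any projector occurring in a decomposition of $\rho$, and subtract the largest multiple of it that leaves a positive semidefinite operator. The rank drops by one, and we repeat.

The positive semidefinite elements of $S$ form a closed convex cone, with $I$ in its interior, in a real space of dimension $d$. Its boundary has dimension $d-1$ and consists of singular operators. The boundary is therefore covered by the finitely many sets
$$\Big\{\sum_{j=1}^{n-1}t_j|\phi_j\rangle\langle\phi_j|:t_j\ge0,\ \phi_j\in X_j\Big\},\tag{5}$$
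where $X_1,\dots,X_{n-1}$ are pieces of $\mathcal X$. The set (5) has dimension at most $\sum_j(\dim X_j+1)$. Treating $S^c$ in the same way gives
$$d-1\le(n-1)u,\qquad e-1\le(n-1)v.\tag{6}$$
Adding these yields $n^2-1\le(n-1)(u+v)$, that is, $u+v\ge n+1$.

*Step 3: everything is tight.* Let $U$ and $V$ be the spans of a top piece of $\mathcal X$ and a top piece of $\mathcal X'$. By (3) and Lemma 8,
$$n+1\le u+v\le\dim U+\dim V\le n+1.$$
So $\dim U=u$, $\dim V=v$, and both inequalities in (6) are equalities. Moreover, $U\cap V^\perp$ has dimension $u-1=n-v$. Hence $V^\perp$ is a hyperplane of $U$.

Suppose two top pieces of $\mathcal X'$ have different spans $V_1,V_2$. Then every top piece of $\mathcal X$ has span $V_1^\perp+V_2^\perp$. So in at least one of the two families, all top pieces have the same span. Exchanging $S$ and $S^c$ if needed, we may assume that all top pieces of $\mathcal X$ have the same span $U$.

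Since $d-1=(n-1)u$, some set (5) has dimension $(n-1)u$. All its pieces are then top pieces, so it lies in the Hermitian part of $S\cap\mathcal L(U)$. By (4),
$$(n-1)u\le u^2-u+1,\qquad\text{that is,}\qquad u(n-u)\le1.$$
Either $u=n$, or else $n=2$, $u=1$ and $v=n$. After another exchange if needed, $u=n$ and $v=1$. Equality in (6) now gives $e=n$.

*Step 4: identifying the graphs.* Choose a basis $\psi_1,\dots,\psi_n$ of $\mathbb C^n$ from $\mathcal X'$. The corresponding projectors are linearly independent, so they span $S^c$. In particular $I=\sum_jc_j|\psi_j\rangle\langle\psi_j|$, necessarily with $c_j>0$. The square matrix with columns $\sqrt{c_j}\,\psi_j$ is then unitary. Up to a unitary, $S^c=\mathcal D_n$ and $S=\mathcal E_n$.

It remains to exclude $n\ge4$, which is the known example of [13, 14]. Take unit vectors $w_1,\dots,w_n\in\mathbb C^2$ whose projectors span $\mathcal L(\mathbb C^2)$. Their Gram matrix divided by $n$ is a state in $\mathcal E_n$, and its range consists of the vectors $(\langle w_j|\xi\rangle)_j$ with $\xi\in\mathbb C^2$. A rank-one projector in $\mathcal E_n$ supported in this range would give $\xi\ne0$ with $|\langle w_j|\xi\rangle|^2=c$ for all $j$. That forces $|\xi\rangle\langle\xi|=cI$, which is impossible. So $\mathcal E_n$ is not rank-one generated. ∎

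**Corollary 10.** *A graph with one vertex is fp-perfect if and only if it is an atom. For an atom $S$, the set $F(S)$ is the hereditary closure of the states in $S$.*

*Proof.* Necessity is Lemma 7 together with Theorem 9. For the converse let $n\le3$. The non-zero cliques of $\mathcal D_n$ are the coordinate projectors, so
$$F(\mathcal D_n)^*=\{y\ge0:y_{jj}\le1/n\text{ for all }j\}=\operatorname{her}\{\text{states in }\mathcal E_n\}.$$
A state in $\mathcal E_n$ of rank $k\ge2$ is not extreme. Since $k^2>n$, it can be perturbed in both directions by a non-zero Hermitian operator that is supported on its range and has zero diagonal. So $\mathcal E_n$ is rank-one generated. Its non-zero cliques have rank one by Lemma 6, and hence $F(\mathcal D_n)^*=F(\mathcal E_n)$. Now apply Lemma 5. ∎

## V. Graphs with many vertices

**Lemma 11.** *If an fp-perfect graph has two vertices, its edge $S_{12}$ is $0$ or $\mathcal L_{12}$.*

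*Proof.* Both vertices are atoms, by Lemma 5 and Corollary 10. Call a clique *wide* if both of its components are non-zero.

Suppose $S$ has a wide clique $x$ and $S^c$ has a wide clique $y$. By Lemma 6, $x_i=|\phi_i\rangle\langle\phi_i|$ and $y_i=|\psi_i\rangle\langle\psi_i|$ with $\langle\phi_i|\psi_i\rangle\ne0$. Then $|\phi_1\rangle\langle\phi_2|\in S_{12}$ and $|\psi_1\rangle\langle\psi_2|\in S_{12}^\perp$ have inner product $\langle\phi_1|\psi_1\rangle\langle\psi_2|\phi_2\rangle\ne0$. This is a contradiction.

The claim is symmetric under complementation, so we may assume that $S^c$ has no wide clique. Then
$$F(S)=F(S^c)^*=F(S_{11}^c)^*\times F(S_{22}^c)^*=F(S_{11})\times F(S_{22}).\tag{7}$$
By Lemma 5(4), every pair of rank-one projectors from $S_{11}$ and $S_{22}$ is a clique. The ranges of these projectors span $\mathcal Y_1$ and $\mathcal Y_2$, so $S_{12}=\mathcal L_{12}$. ∎

**Lemma 12.** *Let $S=G[S_1,\dots,S_r]$ with each $S_i$ fp-perfect. Put $\gamma_i(z)=\min\{t\ge0:z\in tF(S_i)\}$. Then*
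$$F(S)=\{x\in\mathcal P:(\gamma_i(x_i))_i\in\operatorname{vp}(\overline G)\},\tag{8}$$
*and $S$ is fp-perfect if and only if $G$ is perfect.*

*Proof.* The set $F(S_i)=F(S_i^c)^*$ is bounded and contains a positive multiple of $I$. So $\gamma_i$ is finite and vanishes only at $0$.

The cliques of $S$ are the tuples of cliques of the $S_i$ that are supported on a clique of $G$. Suppose $x\le\sum_kp_kz^{(k)}$, a convex combination of cliques. Let $w_i$ be the total weight of the terms with $z^{(k)}_i\ne0$. Then $w\in\operatorname{vp}(\overline G)$ and $\gamma_i(x_i)\le w_i$. Since $\operatorname{vp}(\overline G)$ is closed downwards, $x$ lies in the right side of (8).

Conversely, suppose $x_i=w_iz_i$ with $z_i\in F(S_i)$, where $w=\sum_Cp_C1_C$ is a convex combination of indicators of cliques of $G$. Then $x=\sum_Cp_C\,(1_C(i)z_i)_i$. Each tuple in this sum is in $F(S)$, as one sees by choosing cliques independently at the vertices of $C$. This proves (8).

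Let $\gamma_i^c$ be the corresponding function for $S_i^c$. Since $F(S_i^c)=F(S_i)^*$, we have $\gamma_i^c(y_i)=\max_{z\in F(S_i)}n_i\operatorname{Tr}(zy_i)$. Apply (8) to $S$ and to $S^c=\overline G[S_1^c,\dots,S_r^c]$ to get
$$F(S)^*=\{y:(\gamma_i^c(y_i))_i\in\operatorname{vp}(\overline G)^\flat\},\qquad F(S^c)=\{y:(\gamma_i^c(y_i))_i\in\operatorname{vp}(G)\}.$$
The vector $(\gamma_i^c(y_i))_i$ takes every non-negative value. So the two sets agree exactly when $\operatorname{vp}(G)=\operatorname{vp}(\overline G)^\flat$. ∎

*Proof of Theorem 4.* Assume (1). All induced subgraphs are fp-perfect by Lemma 5. Corollary 10 excludes the first kind of subgraph in (3), Lemma 11 the second, and Lemma 12 the third.

Assume (3). Then $S=G[S_1,\dots,S_r]$ with atoms $S_i$, and $G$ has no odd hole or odd antihole. By [9], $G$ is perfect, which gives (2).

Finally, (2) implies (1) by Corollary 10 and Lemma 12. ∎

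We record three consequences.

**Corollary 13.** *Given bases of the spaces $S_{ij}$ with entries in $\mathbb Q(\sqrt{-1})$, fp-perfection can be decided in polynomial time.*

*Proof.* A vertex with $n_i=1$ is an atom. For $n_i=2$, it is an atom if and only if its dimension is two or three. For $n_i=3$, it is an atom if and only if it or its complement is commutative of dimension three. Check these conditions and the dimensions of the edges, then apply [10] to $G$. ∎

**Corollary 14.** *$S$ and $S^c$ are both fg-perfect if and only if $S=G[\mathcal D_1,\dots,\mathcal D_1]$ with $G$ perfect.*

*Proof.* If $S$ has this form, then $S$ and $S^c$ are fp-perfect and have finitely many cliques. By Theorem 1(2) they are fg-perfect.

Conversely, suppose both are fg-perfect. Theorem 1 gives $\operatorname{fp}(S)=\operatorname{TH}^\sharp(S^c)^\diamond=\operatorname{fp}(S^c)^\diamond$, so Theorem 4 applies.

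Let $W_1,\dots,W_m$ generate $\operatorname{fp}(S)$, and let $P$ be a maximal $S$-full projector. Since every $W_k\le I$, some $W_k$ acts as the identity on the range of $P$. The projector onto the $1$-eigenspace of this $W_k$ is $S$-full by Lemma 5(4), so it equals $P$. Hence $S$ has finitely many maximal cliques, and so does $S^c$.

A vertex $\mathcal E_2$ or $\mathcal E_3$ would give infinitely many maximal cliques. It contains infinitely many rank-one projectors, and a clique has rank at most one there. So neither $S$ nor $S^c$ has such a vertex, and all $n_i=1$. ∎

Let $\tilde\alpha(S)$ be the number of messages that can be sent without error, using shared entanglement, through one use of a channel with graph $S$. Recall that $\tilde\alpha\le\tilde\vartheta$ and that $\tilde\vartheta$ is multiplicative [2].

**Corollary 15.** *If $S=G[S_1,\dots,S_r]$ is fp-perfect, then*
$$\tilde\alpha(S)=\tilde\vartheta(S)=\max\Big\{\sum_{i\in J}n_i:J\text{ independent in }G\Big\}.$$
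*In particular, the entanglement-assisted zero-error capacity is $\log\tilde\vartheta(S)$.*

*Proof.* We have $\operatorname{TH}^\sharp(S)=\operatorname{fp}(S)$, and $\gamma_i(I)=n_i$ by Corollary 10. The formula for $\tilde\vartheta(S)$ follows from (8) and $\operatorname{vp}(\overline G)=\operatorname{vp}(G)^\flat$.

Each atom has $n_i$ unitaries $U_k$ with $U_kU_l^\dagger\perp S_i$ for $k\ne l$. Take the cyclic shifts for $\mathcal D_n$ and the diagonal character matrices for $\mathcal E_n$. Fix an optimal $J$ and share a maximally entangled pair of dimension $n_i$ for each $i\in J$.

To send $(i,k)$, the sender applies $U_k$ to her half of pair $i$ and inputs it on $\mathcal Y_i$, with a fixed vector on $\mathcal A_i$. For distinct messages, the encoding Kraus operators satisfy $EE'^\dagger\perp S$. This follows from the choice of the $U_k$ if the vertices agree, and from $S_{ij}=0$ if they differ. The receiver's states are therefore orthogonal. ∎

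## VI. A tighter sandwich theorem

For $n\ge2$ the graph $\mathbb CI$ has no non-zero clique, which is why it fails to be fp-perfect. The following enlargement repairs this.

**Definition 16.** An *extended clique* is a tuple $x\in\mathcal P$ with the following properties.

- Each $x_i$ is an $S_{ii}$-full projector or is *thin*, meaning that $n_i\ge2$ and $n_ix_i$ is a rank-one projector.
- For $i\ne j$ we have $x_i\mathcal L_{ij}x_j\subseteq S_{ij}$.
- If $i\ne j$, $x_i$ is thin, and $x_j\neq0$, then $S_{ij}=\mathcal L_{ij}$.

Define $F^+(S)$ from extended cliques as $F(S)$ was defined from cliques, and put $\operatorname{fp}^+(S)=\operatorname{her}\{\hat x:x\in F^+(S)\}$. Call $S$ *$\mathit{fp}^+$-perfect* if $\operatorname{fp}^+(S)=\operatorname{fp}^+(S^c)^\diamond$.

**Theorem 17.** *Every $S_0$-graph satisfies*
$$\operatorname{fp}(S)\subseteq\operatorname{fp}^+(S)\subseteq\operatorname{TH}^\sharp(S)\subseteq\operatorname{fp}^+(S^c)^\diamond\subseteq\operatorname{fp}(S^c)^\diamond.\tag{9}$$
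*Theorem 4 holds for $\mathit{fp}^+$-perfection once $\mathbb CI_n$ and $\mathcal L(\mathbb C^n)$, for all $n\ge2$, are added to the atoms.*

*Proof.* Let $x$ be an extended clique and put $K_0=\hat x$. For each thin component $x_i=|\phi\rangle\langle\phi|/n_i$, extend $\phi$ to an orthonormal basis $\phi,\phi_2,\dots,\phi_{n_i}$. Add the operators $I_{\mathcal A_i}\otimes|\phi_l\rangle\langle\phi|/n_i$ to the list $K_0,K_1,\dots$. Then $\sum_kK_k^\dagger K_k=\hat x$.

For every $Z$ we have $\sum_kK_kZK_k^\dagger\in S$. The diagonal block at a thin vertex lies in $S_0$, and all other blocks lie in $S$ by Definition 16. So $Y=\sum_k|K_k\rangle\langle K_k|$ is feasible in (1) for $W=\hat x$ and $\lambda=1$. This proves $\operatorname{fp}^+(S)\subseteq\operatorname{TH}^\sharp(S)$. The rest of (9) follows from Theorem 1(2), since $\diamond$ reverses inclusions.

Parts (2) and (3) of Lemma 5 hold for $F^+$ with the same proofs, and so does Lemma 12. It remains to treat graphs with one and two vertices.

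*One vertex.* The five atoms are $\mathrm{fp}^+$-perfect, with $F^+=F$, by (9). Also
$$F^+(\mathcal L(\mathbb C^n))=\{x:0\le x\le I\},\qquad F^+(\mathbb CI_n)=\{y\ge0:n\operatorname{Tr}y\le1\},$$
and these sets are each other's anti-blockers under $*$.

Conversely, let $S$ be $\mathrm{fp}^+$-perfect with $n\ge2$. If $S^c$ has no non-zero clique, then $I\in F^+(S^c)^*=F^+(S)$. This forces $I$ to be a clique, so $S=\mathcal L(\mathbb C^n)$. Symmetrically, if $S$ has no non-zero clique then $S=\mathbb CI$.

Otherwise all non-zero cliques have rank one, by Lemma 6. A state in $S$ pairs to at most $1$ with every clique and every thin element of $S^c$, so it lies in $F^+(S)$. Thin elements have trace less than one, so the state is a convex combination of rank-one cliques. The same holds for $S^c$, and Theorem 9 applies.

*Two vertices.* Suppose $S$ is $\mathrm{fp}^+$-perfect and $S_{12}$ is neither $0$ nor $\mathcal L_{12}$. Then every wide extended clique of $S$ or $S^c$ is an ordinary clique. As in Lemma 11, we may assume that $S^c$ has none, and (7) holds for $F^+$.

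Choose $x_i$ to be a rank-one projector in $S_{ii}$, the identity, or any thin element, according as $S_{ii}$ is one of the five atoms, $\mathcal L(\mathbb C^{n_i})$, or $\mathbb CI$. In each case $x_i$ is both maximal and extreme in $F^+(S_{ii})$. Hence any convex combination of extended cliques dominating $(x_1,x_2)$ has every term equal to $(x_1,x_2)$. This pair is therefore an extended clique. The ranges of the possible $x_i$ span $\mathcal Y_i$, so $S_{12}=\mathcal L_{12}$, a contradiction. ∎

## VII. Finitely generated theta bodies

We now turn to fg-perfection. When there are few cliques, it can be tested on vectors.

**Lemma 18.** *Let $P_1,\dots,P_m$ be $S$-full projectors with $m\le3$ and $\sum_kP_k>0$. Then $\operatorname{TH}^\sharp(S)=\operatorname{her}\operatorname{conv}\{P_k\}$ if and only if, for every $\psi$ with $\|P_k\psi\|\le1$ for all $k$,*
$$I+T\ge|\psi\rangle\langle\psi|\quad\text{for some }T\in S^\perp.\tag{10}$$

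*Proof.* For $W$ of rank one, the feasible points of (1) are $Y=\rho\otimes W^T$ with $\rho\in S$, $\rho\ge W$, and $\operatorname{Tr}\rho\le\lambda$. Apply this to $S^\perp+\mathbb CI$ and use Theorem 1(1). Adding a multiple of $I$ to make $\operatorname{Tr}\rho=1$ shows that (10) is equivalent to $|\psi\rangle\langle\psi|\in\operatorname{TH}(S)$.

The claimed equality is equivalent to $\operatorname{TH}(S)=\mathcal K$, where $\mathcal K=\{Z\ge0:\operatorname{Tr}(ZP_k)\le1\ \forall k\}$. The inclusion $\operatorname{TH}(S)\subseteq\mathcal K$ always holds, and $\mathcal K$ is compact and convex.

An element of $\mathcal K$ of rank at least two can be perturbed within its range without changing any $\operatorname{Tr}(ZP_k)$, since $4>m$. So the extreme points of $\mathcal K$ have rank at most one, and it suffices to test those. ∎

**Example 19.** *The maximal cliques of an fg-perfect graph need not commute.* In $\mathbb C^4$ take
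$$v_1=|1\rangle,\quad v_2=|2\rangle,\quad v_3=\tfrac{1}{\sqrt2}(|2\rangle+|3\rangle),\quad v_4=|4\rangle .$$
Let $P_k$ project onto the span of $v_k$ and $v_{k+1}$, and put $S=\sum_{k=1}^3P_k\mathcal L(\mathbb C^4)P_k$. Then $S$ is fg-perfect, and $P_1P_3\ne P_3P_1$.

*Proof.* We have $I=|1\rangle\langle1|+P_2+|4\rangle\langle4|\in S$. In the basis $v_j$ the space $S$ consists of the tridiagonal matrices, so the $P_k$ are its maximal cliques.

Let $\|P_k\psi\|\le1$ for all $k$. The numbers $\langle v_j|(I-|\psi\rangle\langle\psi|)|v_k\rangle$ with $|j-k|\le1$ form a partial matrix whose specified principal blocks are positive semidefinite. A path is chordal, so this partial matrix has a positive semidefinite completion [18]. Write the completion as $\langle v_j|N|v_k\rangle$ with $N\ge0$. Then $T=N+|\psi\rangle\langle\psi|-I$ lies in $S^\perp$ and satisfies (10). ∎

More importantly, an fg-perfect graph can have edges that belong to no clique. For a subspace $\mathcal M\subseteq\mathcal L(\mathcal Y_2\to\mathcal Y_1)$, let $S_{\mathcal M}$ be the graph on $\mathcal Y_1\oplus\mathcal Y_2$ with vertices $\mathcal L(\mathcal Y_1)$, $\mathcal L(\mathcal Y_2)$ and edge $\mathcal M$. Write $s_1(A)\ge s_2(A)\ge\cdots$ for singular values.

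**Theorem 20.** *Suppose $\mathcal M$ contains no operator of rank one. Then $S_{\mathcal M}$ is fg-perfect if and only if every $A\in\mathcal M$ satisfies the polygon inequality*
$$s_1(A)\le s_2(A)+s_3(A)+\cdots.\tag{11}$$

*Proof.* If $(\phi_1,\phi_2)$ is in the range of a full projector, then $|\phi_1\rangle\langle\phi_2|\in\mathcal M$, so one component vanishes. The maximal full projectors are therefore $\Pi_1$ and $\Pi_2$. By Theorem 1(3) and Lemma 18, the graph is fg-perfect exactly when (10) holds for all $\psi=(u_1,u_2)$ with $\|u_i\|\le1$.

The vectors satisfying (10) form a convex set, because $\psi\mapsto|\psi\rangle\langle\psi|$ is operator convex. So it suffices to consider unit vectors $u_1,u_2$. Put $Q_i=I-|u_i\rangle\langle u_i|$.

A Hermitian $T\in S_{\mathcal M}^\perp$ has zero diagonal blocks and an off-diagonal block $C\perp\mathcal M$. Then
$$I+T-|\psi\rangle\langle\psi|=\begin{pmatrix}Q_1&C-|u_1\rangle\langle u_2|\\C^\dagger-|u_2\rangle\langle u_1|&Q_2\end{pmatrix}.$$
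This is positive semidefinite if and only if $C=|u_1\rangle\langle u_2|+Q_1KQ_2$ for some $K$ with $\|K\|\le1$. So (10) asks for a contraction $K$ with
$$\operatorname{Tr}(K^\dagger Q_1AQ_2)=-\langle u_1|A|u_2\rangle\qquad\text{for all }A\in\mathcal M.$$
By the Hahn–Banach theorem and trace norm duality, such a $K$ exists if and only if
$$|\langle u_1|A|u_2\rangle|\le\|Q_1AQ_2\|_1\qquad\text{for all }A\in\mathcal M.$$
It remains to prove, for $g(A)=s_1(A)-\sum_{j\ge2}s_j(A)$, that
$$\max_{u_1,u_2}\Big(|\langle u_1|A|u_2\rangle|-\|Q_1AQ_2\|_1\Big)=g(A).\tag{12}$$

The leading singular vectors attain $g(A)$. For arbitrary $u_1,u_2$ put $t=\langle u_1|A|u_2\rangle$ and $A_0=A-Q_1AQ_2$. In suitable orthonormal bases, $A_0$ is $\left(\begin{smallmatrix}t&b\\c&0\end{smallmatrix}\right)$ padded with zeros. Its singular values satisfy $s_1^2+s_2^2=|t|^2+|b|^2+|c|^2$ and $s_1s_2=|bc|$. Therefore
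$$g(A_0)=\sqrt{|t|^2+(|b|-|c|)^2}\ge|t|.$$
Mirsky's inequality [19] states that $\sum_j|s_j(A)-s_j(A_0)|\le\|A-A_0\|_1$. It gives $g(A)\ge|t|-\|Q_1AQ_2\|_1$, which proves (12). ∎

For instance, let $\mathcal M$ be spanned by $\operatorname{diag}(a,b,c)$ with $a,b,c>0$. Then $S_{\mathcal M}$ is fg-perfect exactly when $a,b,c$ satisfy the triangle inequalities.

A Hermitian operator $W$ on $\mathbb C^p\otimes\mathbb C^q$ is *block positive* if its expectation on every product vector is non-negative. These operators are the Choi matrices of positive linear maps. Recall that $\exists\mathbb R\supseteq\mathsf{NP}$ is the class of problems reducible in polynomial time to solvability of real polynomial systems, and that $\forall\mathbb R$ consists of their complements.

**Theorem 21.** *Let $W$ be Hermitian with $\|W\|\le1/3$, and let $R$ be a matrix with $R^\dagger R=I+W$. For a $p\times q$ matrix $A$, regard $R\operatorname{vec}A$ as a matrix with one column, and put*
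$$\mathcal M=\big\{A\oplus\tfrac12R\operatorname{vec}A\oplus\tfrac12R\operatorname{vec}A\ :\ A\in\mathbb C^{p\times q}\big\}.$$
*Then $S_{\mathcal M}$ is fg-perfect if and only if $W$ is block positive. Consequently, deciding fg-perfection is $\forall\mathbb R$-hard, even for two-vertex graphs with rational entries.*

*Proof.* Since $R$ is injective, $\mathcal M$ has no element of rank one. The singular values of an element of $\mathcal M$ are those of $A$, together with two copies of $\mu/2$, where $\mu=\|R\operatorname{vec}A\|$.

Normalize $s_1(A)=1$ and put $\delta=\sum_{j\ge2}s_j(A)$. A repeated singular value cannot violate (11), so (11) is equivalent to $1\le\delta+\mu$.

Suppose $W$ has negative expectation on a unit product vector. The corresponding rank-one $A$ has $\delta=0$ and $\mu<1$, so (11) fails.

Suppose $W$ is block positive. We may assume $\delta\le1$. The vector $\operatorname{vec}A$ has norm at least one and is within distance $\delta$ of a unit product vector. Hence
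$$\mu^2\ge1-\|W\|(2\delta+\delta^2)\ge1-\delta,$$
and so $\mu\ge1-\delta$. Theorem 20 now gives the equivalence.

Block positivity of rational symmetric matrices is $\forall\mathbb R$-hard by Lemma 22 below, and rescaling gives $\|W\|\le1/3$. A rational $R$ can be computed in polynomial time as follows. Gaussian elimination writes $I+W=\sum_kd_k\ell_k\ell_k^T$ with rational vectors $\ell_k$ and positive rationals $d_k$. Each $d_k=a/b=ab/b^2$ is a sum of $O(\log 2ab)$ rational squares, read off from the binary expansion of $ab$. ∎

The proper induced subgraphs of $S_{\mathcal M}$ are full matrix algebras, for which $\operatorname{TH}^\sharp=\operatorname{her}\{I\}$. So each graph in Theorem 21 is either fg-perfect or a minimal obstruction. Any list of forbidden induced subgraphs must therefore contain a graph for every suitably scaled $W$ that is not block positive. Membership in such a list is $\exists\mathbb R$-hard. It cannot be decided in polynomial time unless $\mathsf P=\mathsf{NP}$, and it has no polynomial-time checkable certificates unless $\mathsf{NP}=\exists\mathbb R$.

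## VIII. Conclusion and open questions

The two geometric descriptions of classical perfect graphs have very different non-commutative extensions. Anti-blocker duality is rigid. It confines all non-commutativity to individual vertices, where only five possibilities occur, and leaves the classical theory in charge of the edges. Finite generation of the theta body is flexible enough to encode positivity of arbitrary linear maps. Imposing finite generation on both a graph and its complement recovers the classical perfect graphs.

The graphs of Theorem 21 contain operators outside the span of their cliques. Is there a structure theorem for fg-perfect graphs that are spanned by their cliques? Example 19 shows that this class is larger than the classical one. We have also shown only hardness for fg-perfection. Does the general recognition problem belong to $\forall\mathbb R$?

Theorem 17 is one way to tighten the sandwich theorem. Stahlke suggested using entanglement-assisted cliques instead. We do not know which graphs would be perfect under such a definition.

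## Appendix: Block positivity

The coNP-hardness of block positivity goes back to Gurvits [20]. We need the stronger statement below. Its first step is a standard repeated squaring argument, as in [22].

We use two published results. First, deciding whether integer polynomials of degree at most two have a common zero in the unit ball is $\exists\mathbb R$-complete [21]. A slack variable replaces the ball by the sphere. Second, if an integer polynomial of degree at most four is positive on the ball $\|x\|^2\le2$, its minimum there is at least $2^{-2^N}$, with $N$ bounded by a fixed polynomial in the input size [23].

**Lemma 22.** *Deciding whether a rational symmetric matrix is block positive is $\forall\mathbb R$-hard.*

*Proof.* Given quadratic polynomials $q_i$, let $E_0(x)=\sum_iq_i(x)^2+(\|x\|^2-1)^2$. If the $q_i$ have no common zero on the unit sphere, then $E_0\ge2^{-2^N}$ everywhere, since $E_0\ge1$ when $\|x\|^2\ge2$. With new variables $y_0,\dots,y_N,s$ put
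$$E=E_0+(y_0-\tfrac18)^2+\sum_{j<N}(y_{j+1}-y_j^2)^2+(y_N^2+s^2-1)^2,\qquad f=72E-y_N^2.$$
If a common zero exists, we can make $E=0$ with $y_j=8^{-2^j}$. Then $f<0$.

Suppose no common zero exists, and write $\epsilon=\sqrt E$, so that $\epsilon\ge8^{-2^N}$. If $\epsilon\ge1/8$, then $y_N^2\le1+\epsilon\le72\epsilon^2$. If $\epsilon<1/8$, then induction using $|y_{j+1}|\le y_j^2+\epsilon$ gives $|y_j|\le2\epsilon+8^{-2^j}$. In particular $|y_N|\le3\epsilon$. In both cases $f\ge0$.

Homogenizing $f$ gives a quartic form $h$ that is non-negative exactly when there is no common zero. Write $h(z)=H(z,z,z,z)$ with $H$ symmetric and multilinear. Let $\lambda$ be the sum of the absolute values of the coefficients of $H$, and define
$$b(x,y)=H(x,x,y,y)+\lambda\big(\|x\|^2\|y\|^2-(x\cdot y)^2\big).$$
Since $b(x,x)=h(x)$, non-negativity of $b$ implies that of $h$.

Conversely, suppose $h\ge0$. By homogeneity in each argument we may assume $\|x\|=\|y\|$. Then $x=z+w$ and $y=z-w$ with $z\perp w$, and
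$$b(x,y)=h(z)+h(w)-2H(z,z,w,w)+4\lambda\|z\|^2\|w\|^2\ge0.$$

Finally write $b(x,y)=\sum W_{ij,kl}\,x_iy_jx_ky_l$, with $W$ rational and symmetric under both $i\leftrightarrow k$ and $j\leftrightarrow l$. For complex vectors $u,v$, these symmetries give
$$\langle u\otimes v|W|u\otimes v\rangle=\sum_{x\in\{\operatorname{Re}u,\operatorname{Im}u\}}\ \sum_{y\in\{\operatorname{Re}v,\operatorname{Im}v\}}b(x,y),$$
where each sum has two terms. So $W$ is block positive if and only if $b\ge0$. ∎
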